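\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\co}{\mathcal O}
\newcommand{\kk}{{\bm k}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Nrd}{Nrd}
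\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\adeg}{\widehat{deg}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{A short proof of the Bruinier--Yang height formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andreatta, Goren, Howard and Madapusi Pera proved the formula, conjectured by Bruinier and Yang, that expresses the degree of an arithmetic special divisor along a CM cycle on a GSpin Shimura variety as a central derivative. We give a shorter proof. It uses no local models and no specialization to the normal bundle, and it matches degrees of zero-cycles with coefficients of an Eisenstein series without evaluating either. The main observation is that the local densities and the lengths of the deformation spaces are read off from the same filtration of a quaternion order.

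The argument does not need the lattice to be maximal, or the CM field to have odd discriminant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a new proof of the higher dimensional Gross--Zagier formula conjectured by Bruinier and Yang \cite{BY} and established by Andreatta, Goren, Howard and Madapusi Pera \cite{AGHMP}. We begin with the objects that enter the formula.

\subsection{The Shimura variety and its divisors}

Let $L$ be a lattice with a $\Z$-valued quadratic form $Q$ of signature $(n,2)$, where $n\ge1$. Write $[x,y]=Q(x+y)-Q(x)-Q(y)$, let $L^\vee\subset V=L_\Q$ be the dual lattice, and let $C(L)$ be the Clifford algebra. The data
\[
G=\GSpin(V),\qquad K=G(\A_f)\cap C(\widehat L)^\times,\qquad
\cD=\{z\in V_\C:[z,z]=0,\ [z,\bar z]<0\}/\C^\times
\]
define a Shimura stack $M$ over $\Q$. In \S\ref{s:shimura} we recall its integral model $\cM$ over $\Z$, and the special divisors $\cZ(m,\mu)$ on $\cM$ indexed by $m\in\Q_{>0}$ and $\mu\in L^\vee/L$.

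The tautological line bundle on $\cD$ gives a line bundle $\omega$ on $\cM$. We metrize it by
\begin{equation}\label{metric}
\|z\|^2=\frac{|[z,\bar z]|}{4\pi e^\gamma},
\end{equation}
where $\gamma$ is Euler's constant. Its dual is denoted $\bm T$, or $\widehat{\bm T}$ when the metric is included.

\subsection{The CM cycle}

Fix a negative definite plane $V_0\subset V$, and put $L_0=L\cap V_0$ and $\Lambda=L\cap V_0^\perp$. We assume that $C^+(L_0)$ is the maximal order $\co_\kk$ of an imaginary quadratic field $\kk\subset\C$. Let $d_\kk$, $h_\kk$, $w_\kk$ and $\chi$ be the discriminant, class number, number of roots of unity and Dirichlet character of $\kk$.

The $\co_\kk$-stack $\cY$ of elliptic curves with complex multiplication by $\co_\kk$ maps to $\cM$. Given a metrized line bundle $\widehat{\mathcal L}$ on $\cM$, choose a generically nonzero rational section $\sigma$ of its pullback to $\cY$ and set
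\[
[\widehat{\mathcal L}:\cY]=\sum_{\fp\subset\co_\kk}\log \mathrm N(\fp)\sum_{y\in\cY(\overline\F_\fp)}\frac{\ord_y(\sigma)}{\#\Aut(y)}
-\sum_{y\in\cY(\C)}\frac{\log\|\sigma_y\|^2}{\#\Aut(y)} .
\]
Here points are taken over $\co_\kk$, so $\cY(\C)$ has mass $h_\kk/w_\kk$.

\subsection{Harmonic forms and $L$-functions}

Let $\omega_L$ be the Weil representation on functions on $L^\vee/L$; it is $\bar\rho_L$ in the notation of \cite{BY}. Let $f\in H_{1-n/2}(\omega_L)$ be a harmonic weak Maass form in the sense of \cite[\S3.1]{BY}. Its components are
\[
f_\mu(\tau)=\sum_{m\gg-\infty}c(m,\mu)q^m+f_\mu^-(\tau),\qquad \tau=u+iv,
\]
where $f^-_\mu$ decays exponentially as $v\to\infty$, and $c(m,\mu)=0$ unless $m+Q(\mu)\in\Z$. Suppose that $f$ has \emph{integral principal part}: $c(m,\mu)\in\Z$ for $m<0$. The regularized theta lift $\Phi(f)$ of \cite{Bo,BF} is a Green function for
\[
\cZ(f)=\sum_{m>0}\sum_{\mu\in L^\vee/L}c(-m,\mu)\cZ(m,\mu),
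\]
and the rule $-\log\|1\|^2=\Phi(f)$ makes $\co(\cZ(f))$ into a metrized line bundle $\widehat\cZ(f)$. (If $\Phi(f)$ is not real, we allow $\log\|\cdot\|^2$ to be complex valued. This has no effect on the arguments.)

Let $b(m,\mu)$ be the coefficients of the cusp form $\xi(f)=2iv^{1-n/2}\,\overline{\partial f/\partial\bar\tau}$. Its Rankin--Selberg convolution with the theta series of $\Lambda$ is the meromorphic continuation of
\[
L(\xi(f),\Theta_\Lambda,s)=\Gamma\Big(\frac{s+n}2\Big)\sum_{0\ne\lambda\in L^\vee\cap\Lambda_\Q}
\frac{\overline{b(Q(\lambda),\lambda)}}{(4\pi Q(\lambda))^{(s+n)/2}} .
\]

\subsection{The main result}

\begin{bigtheorem}\label{main}
If $f\in H_{1-n/2}(\omega_L)$ has integral principal part, then
\[
[\widehat\cZ(f):\cY]+c(0,0)\,[\widehat{\bm T}:\cY]=-\frac{h_\kk}{w_\kk}\,L'(\xi(f),\Theta_\Lambda,0).
\]
\end{bigtheorem}

\begin{remark}
For $L$ maximal and $d_\kk$ odd this is \cite[Theorem A]{AGHMP}; the integral models are compared in Remark \ref{comparison}. The introduction of \cite{AGHMP} suggests that Siegel--Weil arguments should handle even $d_\kk$ up to rational multiples of $\log 2$. Our argument treats $2$ like any other prime, and no such ambiguity arises.
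\end{remark}

\begin{remark}
Apart from textbook material we quote four things, all of which are also inputs to \cite{AGHMP}: the theory of integral models for self-dual lattices, the Bruinier--Yang formula for the values of $\Phi(f)$ on $\cY(\C)$, Gross's theorem on canonical lifts, and the Chowla--Selberg formula. Each is stated where it is used.
\end{remark}

The sections are arranged as follows.

In \S\ref{s:shimura} we define $\cM$ by normalization. We never need it to be regular, or $\cY\to\cM$ to be unramified. The one piece of local geometry required is that the conormal bundle of a branch of a special divisor is $\omega$. The idea of extracting this from the obstruction to deforming an endomorphism is not ours. In \cite{BHY,AGHMP,HMP} the obstruction is studied on a neighborhood of the smaller Shimura variety, and Howard \cite{Ho} studies it on a neighborhood of the divisor itself; see also \cite{HM}. We follow the second route, and reduce the calculation to characteristic zero.

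In \S\ref{s:analysis} we collect the analytic facts. The positive coefficients of the incoherent Eisenstein series are left as products of local density series, so Schofer's formulas \cite{Sch} are not used.

In \S\ref{s:cm} we restrict the special divisors to $\cY$ and find the degrees of the resulting zero-cycles. Earlier proofs \cite{KRY,KY,AGHMP} evaluate the degrees and the Fourier coefficients separately and compare the answers. Comparisons through the Siegel--Weil formula appear in \cite{AGHMP2,Sa}, where the derivative of the remaining local factor still comes from explicit formulas for Whittaker functions. We observe instead that the congruence $Q(x)\equiv m\pmod{p^j}$, for $x$ in a coset of $L_{0,p}$, says that a certain quaternion is congruent to an element of $\co_{\kk,p}$. This is the condition that occurs in Gross's theorem. A related idea is Q.~Li's expression of lifting lengths as integrals of reduced norms \cite{Li}.

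In \S\ref{s:degrees} we prove Theorem \ref{main}, following the overall plan of \cite{BY,AGHMP}. Branches of $\cZ(f)$ that contain $\cY$ are removed by dividing by their linear equations, as in Borcherds' embedding trick \cite{Bo}. This is done for all $f$ at once, without Poincar\'e series.

\section{The integral model and its special divisors}\label{s:shimura}

\subsection{Unimodular lattices}\label{ss:unimodular}

Fix a primitive embedding of $L$ into an even unimodular lattice $L^\diamond$ of signature $(n^\diamond,2)$; one exists by \cite[\S1.12]{Ni}. Objects attached to $L^\diamond$ carry a diamond, except that we abbreviate $C=C(L^\diamond)$. The following facts come from \cite{Ki}, \cite{KM} and \cite[\S\S4--6]{MP}. Accounts that include the prime $2$ are in \cite[\S4]{AGHMP2} and \cite[\S6]{HMP}.

\begin{enumerate}
\item The stack $M^\diamond$ has a smooth model $\cM^\diamond$ over $\Z$, the normalization in $M^\diamond$ of a Siegel moduli stack. The resulting Kuga--Satake abelian scheme $\cA\to\cM^\diamond$ has a $\Z/2\Z$-grading and a right action of $C$. Its homology over $\cD^\diamond\times\{g\}$ is $C_\Q\cap g\widehat C$.

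\item Let $\bm H$ be the de Rham homology of $\cA$. There is a horizontal subbundle $\bm V\subset\underline{\End}(\bm H)$ of rank $\dim V^\diamond$, whose sections are odd, $C$-linear, and have scalar squares. Over $\cD^\diamond\times\{g\}$ it is spanned by $V^\diamond$, acting by left multiplication. The tautological line extends to a subbundle $\omega\subset\bm V$, and the kernel and image of any local generator of $\omega$ both equal the Hodge filtration $\Fil^0\bm H$. (Subbundles are always local direct summands.)

\item For a connected $\cM^\diamond$-scheme $S$ there is a subgroup $V(\cA_S)\subset\End_C(\cA_S)$ of \emph{special endomorphisms}. Membership can be tested at any one geometric point. At a complex point the condition is that the Betti realization lies in $V^\diamond$. At an $\overline\F_p$-point it is that the crystalline realization lies in the subcrystal defined by $\bm V$. The rule $Q(x)=x\circ x$ defines a positive definite quadratic form on $V(\cA_S)$.

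\item For $m>0$, the special endomorphisms with $Q(x)=m$ are represented by a finite unramified $\cM^\diamond$-stack $\cZ^\diamond(m)$. \'Etale locally on $\cM^\diamond$ it is a disjoint union of closed subschemes, each defined by one equation.
\end{enumerate}

\subsection{Special divisors}

Let $\cM$ be the normalization of $\cM^\diamond$ in $M$, and pull back $\cA$, $\bm H$ and $\omega$ to it. Let $N$ be the orthogonal complement of $L$ in $L^\diamond$. Each vector of $N$ is fixed by $G$, and so gives a special endomorphism of $\cA_M$. This extends over the normal stack $\cM$ by \cite[Proposition I.2.7]{FC}.

Given $\mu\in L^\vee$, unimodularity provides a $\nu\in N^\vee$, unique modulo $N$, with $\mu+\nu\in L^\diamond$. For $m>0$ define
\begin{equation}\label{divisor}
\cZ(m,\mu)(S)=\{x\in V(\cA_S)_\Q:\ x\perp N,\ \ Q(x)=m,\ \ x+\nu\in\End(\cA_S)\}.
\end{equation}
This is empty unless $m\in Q(\mu)+\Z$. The map $x\mapsto x+\nu$ identifies it with an open and closed substack of $\cZ^\diamond(m+Q(\nu))\times_{\cM^\diamond}\cM$. Its pullback to $\cD\times\{g\}$ is the disjoint union of the divisors
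\[
\cD(x)=\{z\in\cD:[x,z]=0\},\qquad x\in V\cap g(\mu+\widehat L),\quad Q(x)=m.
\]

By (iv), $\cM$ is covered by \'etale charts $U$ over which $\cZ(m,\mu)$ is a disjoint union of closed subschemes $Z\subset U$, each defined by one equation. We call these \emph{branches}. They are Cartier divisors, because $U$ is normal and flat over $\Z$ and $Z(\C)$ is nowhere dense. As a divisor, $\cZ(m,\mu)$ is the sum of its branches.

\begin{remark}\label{comparison}
Suppose $L$ is maximal. The model of \cite[\S2.4]{AGHMP} is built at each prime from any auxiliary lattice self-dual there, and $L^\diamond$ serves at all primes. That model is by definition an open substack of our $\cM$ with the same generic fiber, and its tautological bundle and special divisors are the restrictions of ours. (There the vector $x$ in \eqref{divisor} is viewed on the Kuga--Satake scheme of $L$; the two descriptions agree by \cite[(7.15)]{MP}.) Since $[\,\cdot:\cY]$ depends only on pullbacks to $\cY$, Theorem \ref{main} contains the theorem of \cite{AGHMP}. For general $L$, Theorem \ref{main} holds for every choice of $L^\diamond$.
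\end{remark}

\subsection{The conormal bundle of a branch}

\begin{proposition}\label{conormal}
Let $Z\subset U$ be a branch, with ideal sheaf $J$. Let $S$ be a reduced $Z$-scheme that is flat and of finite type over $\Z$. There is a unique isomorphism $\omega|_S\cong(J/J^2)|_S$ which, at complex points lying on $\cD(x)$, is $z\mapsto[x,z]\bmod J^2$.
\end{proposition}

\begin{proof}
Let $Z'\subset U$ be defined by $J^2$, let $x$ be the universal point of \eqref{divisor} over $Z$, and let $z$ be a local generator of $\omega$. By Grothendieck--Messing theory \cite{Me,MM}, $x+\nu$ induces an endomorphism $\tilde x$ of $\bm H|_{Z'}$, and $x+\nu$ lifts to an intermediate closed subscheme $Z\subset Z''\subset Z'$ if and only if $\tilde x$ preserves $\Fil^0\bm H$ over $Z''$. By (ii), this means that $z\tilde xz=0$ on $Z''$. By (iii), any lift is again a point of \eqref{divisor}, so a lift exists only for $Z''=Z$. Hence the matrix entries of $z\tilde xz$ generate $J/J^2$. In other words, $z\tilde xz$ is a nowhere vanishing section of $\underline{\End}(\bm H)\otimes J/J^2$ over $Z$.

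Along $\cD(x)$ the endomorphism $\tilde x$ is the constant vector $x+\nu$, and the Clifford relations give $z\tilde xz=[x,z]\,z$. The complex points of $S$ are schematically dense, so over $S$ our section lies in the line subbundle $\omega\otimes J/J^2$. It therefore has the form $z\otimes\epsilon$ for a generator $\epsilon$ of $(J/J^2)|_S$, and $z\mapsto\epsilon$ is the required isomorphism. Uniqueness also follows from density.
\end{proof}

\section{Green functions and Eisenstein series}\label{s:analysis}

\subsection{The Green function on its divisor}

Fix $g\in G(\A_f)$. A vector $x\in V$ defines a section $\sigma_x\colon z\mapsto[x,z]$ of $\bm T$ over $\cD$. By \eqref{metric},
\[
\|\sigma_x\|^2=4\pi e^\gamma\rho(x,z),\qquad\text{where}\quad \rho(x,z)=\frac{|[x,z]|^2}{|[z,\bar z]|}.
\]
Let $\mathcal F_T$ be the standard fundamental domain for $\mathrm{SL}_2(\Z)$, truncated at $v=T$. At every point $z$ of $\cD\times\{g\}$, including points of $\cZ(f)$, the value $\Phi(f,z)$ is defined as the constant term at $s=0$ of the continuation of
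\[
\lim_{T\to\infty}\int_{\mathcal F_T}\sum_{\mu\in L^\vee/L} f_\mu(\tau)\sum_{x\in V\cap g(\mu+\widehat L)}q^{Q(x)}e^{-4\pi v\rho(x,z)}\,\frac{du\,dv}{v^{s+1}} .
\]
Write $c(x)=c(-Q(x),\mu)$ for $x\in V\cap g(\mu+\widehat L)$. The next lemma is implicit in the proof of \cite[Theorem 6.2]{Bo}, and plays the same role in \cite{BHY,AGHMP} as it does here.

\begin{lemma}\label{green}
For $y\in\cD$, the function
\[
\Phi(f,z)+\sum_{0\ne x\perp y}c(x)\log\|\sigma_x\|^2
\]
on the complement of $\cZ(f)$ extends smoothly across $y$, with value $\Phi(f,y)$ there.
\end{lemma}

\begin{proof}
The region $v\le1$ and the functions $f_\mu^-$ contribute terms smooth in $z$ and entire in $s$. After integration over $u$, the rest is
\[
\sum_x c(x)\int_1^\infty e^{-4\pi v\rho(x,z)}\frac{dv}{v^{s+1}}.
\]
The form $Q(x)+2\rho(x,z)$ is positive definite, $Q(x)$ is bounded above when $c(x)\neq0$, and $c(m,\mu)=e^{O(\sqrt m)}$ as $m\to\infty$ by \cite[\S3]{BF}. So the terms with $\rho(x,y)\ne0$ converge uniformly, with all derivatives, near $(z,s)=(y,0)$, and only finitely many other terms occur. Finally, the constant term at $s=0$ of $\int_1^\infty e^{-tv}v^{-s-1}dv$ is $0$ if $t=0$, while for $t>0$ it is $-\log(e^\gamma t)$ plus a power series in $t$ without constant term.
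\end{proof}

\subsection{Local densities}

The lattice $L_0$ is an invertible left $\co_\kk$-module, with $Q(\alpha x)=\alpha\bar\alpha\, Q(x)$ and $x\alpha=\bar\alpha x$. It has the same discriminant as $C^+(L_0)$. Hence $Q$ takes a generator of $L_{0,\ell}$ to a unit of $\Z_\ell$, and $L_0^\vee=\mathfrak d^{-1}L_0$, where $\mathfrak d$ is the different. In particular, the only class $\mu\in L_0^\vee/L_0$ with $Q(\mu)\in\Z$ is $\mu=0$.

Let $\mu\in L_0^\vee/L_0$ and $m\in Q(\mu)+\Z$. For a prime $\ell$, give $L_{0,\ell}$ volume $1$ and set
\begin{equation}\label{density}
\begin{gathered}
\alpha_j=\ell^j\vol\{x\in\mu+L_{0,\ell}:Q(x)\in m+\ell^j\Z_\ell\},\\
W_\ell(s)=\frac{1-\ell^{-s}}{1-\chi(\ell)\ell^{-1-s}}\sum_{j\ge0}\alpha_j\ell^{-js}.
\end{gathered}
\end{equation}
When $(m,\mu)=(0,0)$ we write $\alpha_j^0$ for $\alpha_j$. Measuring the elements of $\co_{\kk,\ell}$ with norm divisible by $\ell^j$ gives
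\begin{equation}\label{alpha0}
\alpha_0^0=1,\qquad\alpha_j^0-\alpha_{j-1}^0=\chi(\ell)^j(1-\ell^{-1}),
\end{equation}
so that $\prod_\ell W_\ell(s)=L(\chi,s)$ in this case.

Now let $m>0$. By Hensel's lemma the sequence $\alpha_j$ is eventually constant, and $W_\ell(s)=1$ for almost all $\ell$. Let $\Diff(m)$ be the set of primes $\ell$ for which $V_{0,\ell}$ does not represent $m$. These primes are nonsplit in $\kk$. Since $V_0$ is negative definite, Hilbert reciprocity shows that there is at least one.

Let $e_\ell$ be the ramification index of $\ell$ in $\kk$, let $\kk_\ell^1\subset\kk_\ell^\times$ be the group of elements of norm one, and put
\[
U_\ell=\{\bar t/t:t\in\co_{\kk,\ell}^\times\},\qquad X_\ell=\{x\in\mu+L_{0,\ell}:Q(x)=m\}.
\]
The group $U_\ell$ acts on $X_\ell$, because $\bar t\equiv t\pmod{\mathfrak d}$. By Hilbert's Theorem 90, $t\mapsto\bar t/t$ induces
\begin{equation}\label{h90}
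\kk_\ell^\times/\Q_\ell^\times\co_{\kk,\ell}^\times\cong\kk_\ell^1/U_\ell .
\end{equation}
It follows that $U_\ell$ has index $e_\ell$ in the group of units of norm one.

\begin{lemma}\label{orbits}
For $m>0$ we have $W_\ell(0)=\#(U_\ell\backslash X_\ell)$. In particular, $W_\ell(0)=0$ for $\ell\in\Diff(m)$.
\end{lemma}

\begin{proof}
The number $(1-\chi(\ell)/\ell)W_\ell(0)=\lim_j\alpha_j$ is the volume of $X_\ell$ for the fiber measure $dx/dQ$ on the conic $Q=m$. If $x$ lies on this conic, then $Q$ maps $\co_{\kk,\ell}^\times x$, of volume $|m|_\ell(1-1/\ell)(1-\chi(\ell)/\ell)$, equivariantly onto $\mathrm N(\co_{\kk,\ell}^\times)m$, of volume $|m|_\ell(1-1/\ell)/e_\ell$. The fiber over $m$ therefore has volume $e_\ell(1-\chi(\ell)/\ell)$. It consists of $e_\ell$ orbits of $U_\ell$, of equal volume. So every orbit has volume $1-\chi(\ell)/\ell$.
\end{proof}

\subsection{The Eisenstein series}

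Write $\ee(t)=e^{2\pi it}$, and let $\varphi_\mu$ be the characteristic function of $\mu\in L_0^\vee/L_0$. The incoherent Eisenstein series of \cite[\S2.2]{BY} has components
\[
E_\mu(\tau,s)=\sum_{\delta}\big(\omega_{L_0}(\delta)\varphi_\mu\big)(0)\,\frac{v^{s/2}}{(c\tau+d)|c\tau+d|^s}.
\]
Here $\delta$, with bottom row $(c,d)$, runs over $\mathrm{SL}_2(\Z)$ modulo upper triangular matrices on the left. For $c>0$, the standard formula for the Weil representation \cite[Proposition 1.6]{Sh} gives
\[
\big(\omega_{L_0}(\delta)\varphi_\mu\big)(0)=\frac{-i}{c\sqrt{|d_\kk|}}\sum_{x\in(\mu+L_0)/cL_0}\ee\big(-dQ(x)/c\big).
\]
Only indices $m\in Q(\mu)+\Z$ occur in the Fourier expansion of $E_\mu$. We set $a(m,\mu)=0$ for all other $m$.

\begin{proposition}\label{coefficients}
For $m>0$ in $Q(\mu)+\Z$, the $m$-th Fourier term of $E_\mu'(\tau,0)$ is $a(m,\mu)q^m$, where
\[
a(m,\mu)=-\frac{w_\kk}{h_\kk}\,\frac{d}{ds}\prod_\ell W_\ell(s)\Big|_{s=0}.
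\]
The constant term of $E'_0(\tau,0)$ is $\log v+a(0,0)$, where
\[
a(0,0)=\gamma+\log\frac{4\pi}{|d_\kk|}-2\frac{L'(\chi,0)}{L(\chi,0)}.
\]
\end{proposition}

\begin{proof}
By Poisson summation, the terms with $c>0$ contribute
\[
\frac{-i\,I_m(v,s)}{\sqrt{|d_\kk|}}\sum_{c\ge1}c^{-2-s}\sum_{d\in(\Z/c\Z)^\times}\ \sum_{x\in(\mu+L_0)/cL_0}\ee\Big(\frac{d(m-Q(x))}{c}\Big)
\]
to the coefficient of $\ee(mu)$, where
\[
I_m(v,s)=v^{s/2}\int_\R\frac{\ee(-mt)\,dt}{(t+iv)|t+iv|^s}.
\]
The summand is multiplicative in $c$. For $c=\ell^j$ it equals $(\alpha_j-\alpha_{j-1})\ell^{-js}$, with $\alpha_{-1}=0$, by orthogonality of characters. The sum over $c$ is thus $L(\chi,s+1)^{-1}\prod_\ell W_\ell(s)$.

For $m>0$ the product vanishes at $s=0$, by Lemma \ref{orbits}. The function $I_m(v,s)$ is entire in $s$, and the residue theorem gives $I_m(v,0)=-2\pi ie^{-2\pi mv}$. The first claim follows from the class number formula $\sqrt{|d_\kk|}\,L(\chi,1)=2\pi h_\kk/w_\kk$.

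For $m=0$ we have $I_0(v,s)=-iv^{-s/2}\sqrt\pi\,\Gamma(\frac{s+1}2)/\Gamma(\frac s2+1)$. So the constant term of $E_0(\tau,s)$ is
\[
v^{s/2}-v^{-s/2}\frac{L^*(s)}{L^*(s+1)},\qquad L^*(s)=\Big(\frac{|d_\kk|}\pi\Big)^{s/2}\Gamma\Big(\frac{s+1}2\Big)L(\chi,s).
\]
Differentiate, using $L^*(s+1)=L^*(-s)$ and $(\Gamma'/\Gamma)(\frac12)=-\gamma-\log4$.
\end{proof}

\subsection{The CM value formula}

From now on, a vector of $L^\vee$ written as $\mu_0+\lambda$ has components $\mu_0\in L_0^\vee$ and $\lambda\in\Lambda^\vee$.

\begin{theorem}[Bruinier--Yang]\label{cmvalue}
We have
\[
\frac{w_\kk}{h_\kk}\sum_{y\in\cY(\C)}\frac{\Phi(f,y)}{\#\Aut(y)}
=-L'(\xi(f),\Theta_\Lambda,0)+\sum_{\substack{m\ge0\\ \mu_0+\lambda\in L^\vee/L_0}}c(-m-Q(\lambda),\mu_0+\lambda)\,a(m,\mu_0).
\]
\end{theorem}

This is \cite[Theorem 4.7]{BY}, which extends the main result of \cite{Sch}. It is proved there for arbitrary $L$ and $V_0$, whether or not $\cY(\C)$ meets $\cZ(f)$. The sign of $L'$ is misstated in \cite{BY}, as \cite{AGHMP} points out, and can be read off from the proof. By the Siegel--Weil formula, the average theta function of $L_0$ is $-2iv^2\,\partial E'(\tau,0)/\partial\bar\tau$. Integration by parts gives the finite sum as a boundary term, minus the integral of $E'(\tau,0)\otimes\Theta_\Lambda$ against $-2iv^2\,\partial f/\partial\bar\tau=v^{1+n/2}\overline{\xi(f)}$. By unfolding, that integral is $L'(\xi(f),\Theta_\Lambda,0)$.

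\section{Special divisors on the CM cycle}\label{s:cm}

\subsection{The integral model}

Let $\cY$ classify elliptic curves over $\co_\kk$-schemes with an action of $\co_\kk$ that induces the structure map on the Lie algebra. It is proper and \'etale over $\co_\kk$, by potential good reduction and the unique liftability of such curves; compare \cite[\S5]{KRY}. Let $\cE\to\cY$ be the universal curve.

By the theory of complex multiplication, $\cY_\kk$ is the canonical model of the Shimura stack of the torus $\GSpin(V_0)=\mathrm{Res}_{\kk/\Q}\mathbb G_m\subset G$ at level $\widehat\co_\kk^\times$. This gives a morphism $\cY_\kk\to M$. It sends complex points to pairs $(y_0,g)$, where $y_0\in\cD$ is an isotropic line in $V_{0,\C}$ and $g\in\widehat\kk^\times$. Under it $\cA$ pulls back to $\cE\otimes_{\co_\kk}C$. This abelian scheme and its polarization extend over $\cY$. As $\cY$ is normal and $\cM$ is a normalization, we obtain $\cY\to\cM$ with
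\[
\cA|_\cY=\cE\otimes_{\co_\kk}C,
\]
compatibly with the gradings and the actions of $C$.

\subsection{Special endomorphisms}

For a connected $\cY$-scheme $S$, put $R=\End(\cE_S)$ and $B=R_\Q=\kk\oplus B^-$, where $B^-$ consists of the conjugate-linear elements. In this section tensor products are over $\co_\kk$, acting on both factors by left multiplication. Thus $\Hom(\cE_S,\cE_S\otimes C)=R\otimes C$.

Restriction to $\cE_S\otimes1$ identifies $\End_C(\cA_S)$ with the elements of $R\otimes C$ that are $\co_\kk$-linear for right multiplication on $C$. Accordingly we view $C$-linear quasi-endomorphisms in $B\otimes C$, the endomorphisms being those that lie in $R\otimes C$. Let $P$ be the orthogonal complement of $V_0$ in $V^\diamond$. It commutes with $\kk$ in $C_\Q$.

\begin{lemma}\label{rational}
If $S$ is of finite type over $\Z$, there is an orthogonal decomposition
\[
V(\cA_S)_\Q=(B^-\otimes V_0)\oplus(1\otimes P).
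\]
On the summands, $Q(\beta\otimes v)=\beta^2Q(v)$ and $Q(1\otimes\lambda)=Q(\lambda)$.
\end{lemma}

\begin{proof}
For $\lambda\in P$, the quasi-endomorphism $1\otimes\lambda$ is defined over all of $\cY$. Its Betti realization is left multiplication by $\lambda$, so it is special. We must find the orthogonal complement of $1\otimes P$.

Choose a point of $S(\overline\F_p)$ for some $p$, and let $F=W(\overline\F_p)[1/p]$. The rational crystalline homology of $\cE$ at this point is free of rank one over $\kk\otimes_\Q F$. A generator identifies the homology of $\cA$ with $C_F$, and its odd $C$-linear endomorphisms with $C_F^-$, acting on the left. Expanding in an orthogonal basis, one sees that the elements of $C_F^-$ anticommuting with $P$ form the plane $V_{0,F}$. The orthogonal complement of $P$ in the crystalline realization of $\bm V$ is a plane of such elements, so it equals $V_{0,F}$.

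A $C$-linear quasi-endomorphism is therefore special and orthogonal to $P$ if and only if it maps the homology of $\cE$ into that of $\cE\otimes L_0$. The realization is faithful, so this says that it lies in $B\otimes V_0$. The $\kk$-linear elements of $B\otimes V_0$ form $B^-\otimes V_0$. The formulas for $Q$ follow by squaring.
\end{proof}

For $\mu\in L_0^\vee/L_0$ and $m\ge0$ in $Q(\mu)+\Z$, define
\[
\cZ_0(m,\mu)(S)=\{x\in B^-\otimes V_0:\ Q(x)=m,\ \ x-1\otimes\mu\in R\otimes L_0\}.
\]
Through $x\mapsto x-1\otimes\mu$, this is open and closed in the stack of homomorphisms $\cE\to\cE\otimes L_0$ of degree $m-Q(\mu)$, so it is finite and unramified over $\cY$. The only case with $m=0$ is $\cZ_0(0,0)=\cY$. The following decomposition appears, for odd $d_\kk$, in \cite[\S4.6]{AGHMP}.

\begin{proposition}\label{restriction}
For $\mu\in L^\vee/L$ and $m>0$ in $Q(\mu)+\Z$,
\[
\cZ(m,\mu)\times_\cM\cY=\bigsqcup_{\substack{\mu_0+\lambda\in(\mu+L)/L_0\\ Q(\lambda)\le m}}\cZ_0(m-Q(\lambda),\mu_0).
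\]
\end{proposition}

\begin{proof}
It suffices to compare $S$-points for connected $S$ of finite type. By \eqref{divisor} and Lemma \ref{rational}, a point of the left side is a pair $(x,\lambda)\in(B^-\otimes V_0)\times\Lambda_\Q$ with $Q(x)+Q(\lambda)=m$ and
\begin{equation}\label{integrality}
x+1\otimes(\lambda+\nu)\in R\otimes C.
\end{equation}
Since $\co_\kk$ is a maximal order, $R/\co_\kk$ is projective and there is an $\co_\kk$-linear retraction $R\to\co_\kk$. Applying it to \eqref{integrality} produces a $\mu_0\in V_0$ with $\mu_0+\lambda+\nu\in C\cap V^\diamond=L^\diamond$, that is, with $\mu_0+\lambda\in\mu+L$. This property determines $\mu_0$ modulo $L_0$. For any $\mu_0$ having it, \eqref{integrality} is equivalent to
\[
x-1\otimes\mu_0\in(R\otimes C)\cap(B\otimes V_0)=R\otimes L_0.\qedhere
\]
\end{proof}

\subsection{Degrees of the zero-cycles}

The degree of a zero-dimensional stack $\cZ$, finite and unramified over $\cY$, is
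\[
\adeg\cZ=\sum_\fp\log\mathrm N(\fp)\sum_{z\in\cZ(\overline\F_\fp)}\frac{\mathrm{length}(\co_{\cZ,z})}{\#\Aut(z)}.
\]

We recall Gross's theorem \cite[Proposition 3.3]{Gr}. Let $p$ be any prime nonsplit in $\kk$, let $\fp$ be the prime above it, and let $E\in\cY(\overline\F_\fp)$. Then $E$ is supersingular, and $R_p=\End(E)\otimes_\Z\Z_p$ is the maximal order in the quaternion division algebra over $\Q_p$. The theorem, combined with that of Serre--Tate, says that for $r\ge0$
\begin{equation}\label{gross}
\phi\in\End(E)\text{ lifts to }\widehat\co_{\cY,E}/\fp^{r+1}\iff\phi\in\co_{\kk,p}+\fp^rR_p.
\end{equation}

\begin{theorem}\label{degree}
For $m>0$ in $Q(\mu)+\Z$, the stack $\cZ_0(m,\mu)$ is empty or zero-dimensional, and
\[
\adeg\cZ_0(m,\mu)=\frac{d}{ds}\prod_\ell W_\ell(s)\Big|_{s=0}=-\frac{h_\kk}{w_\kk}\,a(m,\mu).
\]
\end{theorem}

\begin{proof}
The second equality is Proposition \ref{coefficients}, so we prove the first.

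At a geometric point of $\cY$ we have $B^-=0$ unless the characteristic is a nonsplit prime $p$. In that case $B^-=\kk\beta$, where $\beta^2\in\Q^\times$ fails to be a local norm from $\kk$ exactly at $p$ and $\infty$. By Hasse's norm theorem, $B^-\otimes V_0$ represents $m$ if and only if $\Diff(m)=\{p\}$. Thus if $\#\Diff(m)>1$ the stack is empty, and the product vanishes to order at least two by Lemma \ref{orbits}. Assume from now on that $\Diff(m)=\{p\}$.

\smallskip
\emph{The local factor at $p$.} Let $E\in\cY(\overline\F_\fp)$, and let $x\in B_p^-\otimes V_0$ satisfy $Q(x)=m$. Use a generator $v_0$ of $L_{0,p}$ to identify $L_{0,p}\subset R_p\otimes L_0\subset B_p\otimes V_0$ with $\co_{\kk,p}\subset R_p\subset B_p$, and put $\phi=x-1\otimes\mu\in B_p$. Since $\kk_p$ and $B_p^-$ are orthogonal for the reduced norm,
\begin{equation}\label{key}
Q(\mu+l)-m=Q(v_0)\Nrd(\phi-l)\qquad\text{for all }l\in\co_{\kk,p}.
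\end{equation}
Here $Q(v_0)$ is a unit, and the powers of the maximal ideal $\fP\subset R_p$ are $\fP^j=\{\ord_p\Nrd\ge j\}$.

Taking $l=0$ in \eqref{key} shows that $\phi\in R_p$ automatically. Next, \eqref{key} identifies the set measured by $\alpha_j$ in \eqref{density} with $\{l\in\co_{\kk,p}:l\equiv\phi\bmod\fP^j\}$. This set is either empty or a coset of $\co_{\kk,p}\cap\fP^j$. Hence
\[
\alpha_j=\begin{cases}\alpha_j^0&\text{if }\phi\in\co_{\kk,p}+\fP^j,\\0&\text{otherwise.}\end{cases}
\]
Suppose that $(E,x)$ is a point of $\cZ_0(m,\mu)$. By \eqref{gross}, the length $\kappa$ of its local ring is the number of $r\ge0$ with $\phi\in\co_{\kk,p}+\fp^rR_p$. This is finite because $x\ne0$.

If $p$ is ramified, then $\fp R_p=\fP$ and $\alpha_j^0=1$, so $\sum_j\alpha_j=\kappa$. If $p$ is inert, then $\fp R_p=\fP^2$ and $R_p=\co_{\kk,p}+\fP$. So $\co_{\kk,p}+\fP^j=\co_{\kk,p}+\fp^rR_p$ for both $j=2r$ and $j=2r+1$, and by \eqref{alpha0} these two indices have $\alpha_j^0=1$ and $1/p$. In either case $\sum_j\alpha_j=(1-\chi(p)/p)\kappa$, which says that
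\begin{equation}\label{length}
W_p'(0)=\kappa\log p.
\end{equation}
In particular all points have the same length.

\smallskip
\emph{The number of points.} We factor the count over the primes, as in \cite{HY}. Fix $E\in\cY(\overline\F_\fp)$ and $x\in B^-\otimes V_0$ with $Q(x)=m$. Every point of $\cY(\overline\F_\fp)$ has the form $E\otimes\fa$ for a fractional ideal $\fa$, and $\End(E\otimes\fa)=\fa R\fa^{-1}\subset B$. The isomorphisms $E\otimes\fa\to E\otimes\fa'$ are the $t\in\kk^\times$ with $t\fa=\fa'$, and $t$ acts on $B^-\otimes V_0$ as $t/\bar t$. By Hilbert's Theorem 90 this action is transitive on the vectors with $Q=m$, with stabilizer $\Q^\times$.

Thus every pair consisting of a curve and a vector with $Q=m$ is isomorphic to $(E\otimes\fa,x)$ for an ideal $\fa$ unique up to $\Q^\times$, and has automorphism group $\{\pm1\}$. Let $t_\ell$ generate $\fa_\ell$. The pair lies in $\cZ_0(m,\mu)$ if and only if, for every $\ell$, the vector $(\bar t_\ell/t_\ell)x$ lies in
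\[
X_\ell'=\{x'\in B_\ell^-\otimes V_0:\ Q(x')=m,\ \ x'-1\otimes\mu\in R_\ell\otimes L_0\}.
\]
Note that $x\in X'_\ell$ for almost all $\ell$. As $\kk_\ell^1$ acts simply transitively on the conic $Q=m$, it follows from \eqref{h90} that the number of points is $\prod_\ell\#(U_\ell\backslash X_\ell')$.

We saw above that $X_p'$ is the whole conic, so it has $e_p$ orbits. For $\ell\ne p$, identify the Tate module of $E$ with $\co_{\kk,\ell}$. Then $R_\ell\otimes L_0=\Hom_{\Z_\ell}(\co_{\kk,\ell},L_{0,\ell})$. If $\iota\in B_\ell^-$ is complex conjugation, then $v\mapsto\iota\otimes v$ is a $\kk_\ell$-linear isometry $V_{0,\ell}\to B_\ell^-\otimes V_0$. The element $\iota\otimes v-1\otimes\mu$ is the map
\[
t\mapsto\bar t\,(v-\mu)+(\bar t-t)\mu.
\]
Since $(\bar t-t)\mu\in L_{0,\ell}$ for all $t\in\co_{\kk,\ell}$, this map is integral if and only if $v\in\mu+L_{0,\ell}$. Hence $X'_\ell\cong X_\ell$, which has $W_\ell(0)$ orbits by Lemma \ref{orbits}.

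\smallskip
Using \eqref{length} and $e_p\log\mathrm N(\fp)=2\log p$, we conclude that
\[
\adeg\cZ_0(m,\mu)=\log\mathrm N(\fp)\cdot\frac\kappa2\cdot e_p\prod_{\ell\ne p}W_\ell(0)=W_p'(0)\prod_{\ell\ne p}W_\ell(0).
\]
This is the required derivative, because $W_p(0)=0$.
\end{proof}

\section{Arithmetic degrees}\label{s:degrees}

\subsection{The cotautological bundle}

Metrize the differentials on a complex elliptic curve $E$ by $\|\eta\|^2=|\int_E\eta\wedge\bar\eta|$. With this normalization, the Chowla--Selberg formula (see \cite{Co}) says that every elliptic curve with complex multiplication by $\co_\kk$ has stable Faltings height
\[
h_{\mathrm{Falt}}=-\frac12\frac{L'(\chi,0)}{L(\chi,0)}-\frac14\log|d_\kk|-\frac12\log(2\pi).
\]
We use it as in \cite{BHY,AGHMP}.

\begin{proposition}\label{taut}
We have $[\widehat{\bm T}:\cY]=-\dfrac{h_\kk}{w_\kk}\,a(0,0)$.
\end{proposition}

\begin{proof}
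The elliptic curve $\cE'=\cE\otimes_{\co_\kk}L_0$ is a direct factor of $\cA|_\cY$. Write $\bm H(\cE)$ and $\bm H(\cE')$ for de Rham homology. In every fiber, a $C$-linear endomorphism of $\bm H$ is determined by its restriction to $\bm H(\cE)$. So $\omega|_\cY$ is a line subbundle of $\underline{\Hom}(\bm H(\cE),\bm H)$. A second line subbundle is
\[
\underline{\Hom}\big(\bm H(\cE)/\Fil^0\bm H(\cE),\,\Fil^0\bm H(\cE')\big)\cong\Lie(\cE)^\vee\otimes\Lie(\cE')^\vee,
\]
where the isomorphism comes from the principal polarization of $\cE'$. The two agree over $\C$, by \S\ref{ss:unimodular}(ii) and the inclusion $y_0\subset V_{0,\C}$. They therefore agree over $\cY$.

To compare metrics, fix a complex point. The integral homology groups of $\cE$ and $\cE'$ there are $\fa\subset\kk$ and $\fa L_0\subset V_0$, for some ideal $\fa$. A vector $v\in V_0$ maps $\fa$ onto $\bar\fa v$, so its determinant in integral bases is $\pm Q(v)$. Let $z\in\omega$ correspond to $\eta\otimes\eta'$. As a map on complex homology, $z$ is $\pm(2\pi i)^{-1}$ times the tensor product of $\eta$ with the Poincar\'e dual of $\eta'$. Hence
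\[
|[z,\bar z]|=|Q(z+\bar z)|=|\det(z+\bar z)|=(2\pi)^{-2}\|\eta\|^2\|\eta'\|^2,
\]
and \eqref{metric} gives $\|z\|^2=\|\eta\|^2\|\eta'\|^2/(16\pi^3e^\gamma)$. Both $\Lie(\cE)^\vee$ and $\Lie(\cE')^\vee$ have degree $2h_{\mathrm{Falt}}\cdot h_\kk/w_\kk$ on $\cY$. Thus
\[
-\frac{w_\kk}{h_\kk}[\widehat{\bm T}:\cY]=4h_{\mathrm{Falt}}+\log(16\pi^3e^\gamma),
\]
which is the value of $a(0,0)$ in Proposition \ref{coefficients}.
\end{proof}

\subsection{The pullback to the CM cycle}

Put
\[
r(f)=\sum_{0\ne\lambda\in L^\vee\cap\Lambda_\Q}c(-Q(\lambda),\lambda),\qquad
\cZ_0(f)=\sum_{\substack{m>0\\ \mu_0+\lambda\in L^\vee/L_0}}c(-m-Q(\lambda),\mu_0+\lambda)\,\cZ_0(m,\mu_0).
\]
Both sums are finite, and the second is a divisor on $\cY$ by Theorem \ref{degree}.

\begin{proposition}\label{pullback}
We have
\[
[\widehat\cZ(f):\cY]=r(f)\,[\widehat{\bm T}:\cY]+\adeg\cZ_0(f)+\sum_{y\in\cY(\C)}\frac{\Phi(f,y)}{\#\Aut(y)}.
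\]
\end{proposition}

\begin{proof}
Let $U\to\cM$ be an \'etale chart on which the divisors occurring in $\cZ(f)$ split into branches. Let $Y$ be a connected affine scheme \'etale over $\cY\times_\cM U$. It is a Dedekind scheme, flat over $\Z$, so for each branch $Z$ the intersection $Z\times_UY$ is either a divisor or all of $Y$. In the first case $\co(Z)|_Y=\co(Z\times_UY)$. In the second case Proposition \ref{conormal} gives $\co(Z)|_Y\cong\bm T|_Y$.

By Proposition \ref{restriction}, the branches of the first kind cut out $\cZ_0(f)$. Those of the second kind correspond to the copies of $\cZ_0(0,0)$, and their multiplicities add up to $r(f)$. The isomorphisms above are canonical, so they glue to
\[
\big(\co(\cZ(f))\otimes\bm T^{-r(f)}\big)\big|_\cY\cong\co(\cZ_0(f)).
\]
Let $\sigma$ be the rational section of the left side that corresponds to $1$. Its divisor is $\cZ_0(f)$.

Let $y\in\cY(\C)$ map to $(y_0,g)$. Since $g$ acts trivially on $\Lambda$, the vectors of $V\cap g\widehat L^\vee$ orthogonal to $y_0$ are the $\lambda\in L^\vee\cap\Lambda_\Q$, and $c(\lambda)=c(-Q(\lambda),\lambda)$. By the complex description in Proposition \ref{conormal}, $\sigma_y$ is the value at $y_0$ of
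\[
1\otimes\bigotimes_{\lambda\ne0}\sigma_\lambda^{-c(\lambda)},
\]
a section of $\co(\cZ(f))\otimes\bm T^{-r(f)}$ that is holomorphic and nonzero near $y_0$. Lemma \ref{green} now gives $-\log\|\sigma_y\|^2=\Phi(f,y)$. Computing the degree with $\sigma$ proves the claim.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Sigma$ be the finite sum on the right side of Theorem \ref{cmvalue}. Its nonzero terms with $m=0$ have $\mu_0\in L_0$, and add up to $(r(f)+c(0,0))\,a(0,0)$. Applying Proposition \ref{taut} to these terms and Theorem \ref{degree} to the others, we find
\[
(r(f)+c(0,0))\,[\widehat{\bm T}:\cY]+\adeg\cZ_0(f)=-\frac{h_\kk}{w_\kk}\,\Sigma .
\]
Proposition \ref{pullback} and Theorem \ref{cmvalue} then give
\[
[\widehat\cZ(f):\cY]+c(0,0)\,[\widehat{\bm T}:\cY]
=-\frac{h_\kk}{w_\kk}\,\Sigma+\sum_{y\in\cY(\C)}\frac{\Phi(f,y)}{\#\Aut(y)}
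=-\frac{h_\kk}{w_\kk}\,L'(\xi(f),\Theta_\Lambda,0).\qedhere
\]
\end{proof}

\end{document}
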